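\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,enumerate,dsfont}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\one}{\mathds{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Hb}{H_{\mathrm{bulk}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{ind}
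\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ch}{Ch}

\title[Edge conductance for arbitrary local boundary conditions]{Magnetic Dirac systems: Edge conductance for arbitrary local boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a magnetic Dirac operator on a half-plane with a bounded matrix potential and an arbitrary local self-adjoint boundary condition. The condition need not be elliptic, smooth or translation invariant. We prove that, whenever the edge conductance is defined, it equals a half-integer bulk invariant plus or minus $1/2$, provided the potential has one Lebesgue point on the edge. Hence the bulk-edge correspondence for a spectral island never fails by more than one unit. We find the sign for measurable boundary parameters and for zigzag edges with potentials. The assumption on the potential cannot be removed: at a zigzag edge, arbitrarily small potentials supported in arbitrarily thin strips produce every integer.
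\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

In a two-dimensional insulator, the current flowing along an edge is expected to be fixed by a topological invariant of the infinite sample. For magnetic Schr\"odinger operators this is a theorem \cite{KSB}. For Dirac operators the answer depends on the boundary condition. Gruber and Leitner \cite{GL} observed this for a massive operator without magnetic field: the edge conductance takes two values, whose mean is the half-integer bulk conductance.

With a constant magnetic field, the correspondence was proved in \cite{CMS} for the infinite mass condition. Barbaroux, Cornean, Le Treust, Raymond and Stockmeyer \cite{B24} then treated all conditions $\psi_2=\gamma\psi_1$ with constant $\gamma\in\R\cup\{+\infty\}$, in the absence of a potential. For $n$ Landau levels they obtained the conductance $n$, except in the zigzag cases $\gamma\in\{0,+\infty\}$, where $n-1$ and $n+1$ also occur. In \cite{B25} they added periodic potentials for constant non-zigzag $\gamma$, and left the zigzag case open. General frameworks for the contribution of the boundary condition are due to Kellendonk and Stoiber \cite{KS}, under $C^*$-algebraic affiliation hypotheses, and to Bal \cite{Bal26}, for problems with smooth coefficients that are either elliptic or translation invariant.

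We ask how large the violation can be when nothing is assumed about the boundary condition except that it is local and self-adjoint. Theorem~\ref{thm.main} shows that the values found in \cite{B24} are the only possible ones, under a very weak condition on the potential. Theorem~\ref{thm.any} shows that, without this condition, there is no bound at all.

The model is the following. Let $\Omega=\{x\in\R^2:x_2>0\}$, $b>0$ and $\mathbf A=(-bx_2,0)$. We identify $x$ with $z=x_1+ix_2$ and write $\partial=\frac12(\partial_1-i\partial_2)$, $\bar\partial=\frac12(\partial_1+i\partial_2)$. With the usual Pauli matrices,
\[
D=\sigma\cdot(-i\nabla-\mathbf A)=\begin{pmatrix}0&d\\ d^\dagger&0\end{pmatrix},\qquad d=-2i\partial+bx_2,\quad d^\dagger=-2i\bar\partial+bx_2 .
\]
On the whole plane, the spectrum of $D$ is the set $\mathcal L=\{\pm\sqrt{2nb}:n\geq0\}$ of Landau levels.

\begin{definition}
A \emph{local realization} of $D$ is a self-adjoint operator $\D$ in $L^2(\Omega,\C^2)$ which coincides with $D$ on $C_0^\infty(\Omega,\C^2)$, and whose domain is stable under multiplication by functions in $C_0^\infty(\R^2)$.
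\end{definition}

By approximation, $\Dom(\D)$ is then stable under every bounded Lipschitz function $f$, and $[\D,f]=-i\sigma\cdot\nabla f$. In particular the current operator is $J_1=-i[\D,X_1]=-\sigma_1$.

Let $W$ and $V$ be bounded measurable functions with values in the Hermitian $2\times2$ matrices, defined on $\R^2$ and on $\Omega$ respectively, with $V=W$ for large $x_2$. We set
\[
\Hb=D+W\ \text{ on }\R^2,\qquad H=\D+V\ \text{ on }\Omega .
\]
Let $U(x)=z/|z|$. If $\Pi$ is the spectral projection of $\Hb$ on a bounded isolated part of the spectrum, its Chern number is the Fredholm index $\Ch(\Pi)=\ind(\Pi\overline U\Pi)$ on $\Ran\Pi$; see \cite{ASS,BES}.

Let $\chi=\one_{(0,1)}(X_1)$. We call an energy $E\notin\spec(\Hb)$ \emph{regular} if $\chi\one_I(H)$ is trace class for some open interval $I\ni E$. Since $\sigma_1$ is unitary, this only says that the traces below make sense. Finally, we say that $V$ has a \emph{Lebesgue point on the edge} if, for some $s\in(0,1)$ and $v_1,v_2\in\R$,
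\begin{equation}\label{eq.leb}
\lim_{\ell\to0}\frac1{\ell^2}\int_{\{x\in\Omega\,:\,|x-(s,0)|<\ell\}}\big(|V_{11}-v_1|+|V_{22}-v_2|\big)\dd x=0 .
\end{equation}

\begin{theorem}\label{thm.main}
There is a function $\nu:\R\setminus\spec(\Hb)\to\Z+\frac12$, depending only on $b$ and $W$, which satisfies
\begin{align}
\nu(E')-\nu(E)&=\Ch\big(\one_{(E,E')}(\Hb)\big)&&\text{if }E<E',\label{eq.chern}\\
\nu(E)&=\sgn(E)\big(\lfloor E^2/2b\rfloor+\tfrac12\big)&&\text{if }\|W\|_\infty<\dist(E,\mathcal L),\label{eq.landau}
\end{align}
and has the following property. Let $\D$ be any local realization and let $E$ be regular for $H=\D+V$. Then there is an integer $\cc(E)$ such that
\begin{equation}\label{eq.cond}
2\pi\Tr\big(\chi\sigma_1g(H)\big)=\cc(E)\int_\R g
\end{equation}
for all continuous $g$ supported close enough to $E$. If $V$ has a Lebesgue point on the edge, then
\begin{equation}\label{eq.dich}
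\cc(E)\in\big\{\nu(E)-\tfrac12,\ \nu(E)+\tfrac12\big\}.
\end{equation}
In that case, if $F\in C_0^2(\R)$ has its derivative supported in two intervals of regular energies and equals $1$ between them, then
\begin{equation}\label{eq.island}
2\pi\Tr\big(\chi J_1F'(H)\big)-\Ch\big(F(\Hb)\big)\in\{-1,0,1\}.
\end{equation}
\end{theorem}

\noindent{\bf Comments:}
\begin{enumerate}
\item For $V=W=0$, the Chern number in \eqref{eq.island} is the number of Landau levels selected by $F$. By \cite[Theorem 1.2]{B24} all three values occur, so the bound is optimal.
\item For smooth elliptic pointwise conditions, and coefficients that are constant far from the edge, a window of consecutive values as in \eqref{eq.dich} is obtained in \cite{Bal26}; it has two elements for a first-order $2\times2$ system. Here $\Dom(\D)$ need not lie in $H^1$ near the edge, and the boundary condition need not be given by any formula.
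\item The potential $W$ need not be small, smooth or periodic. Condition \eqref{eq.leb} holds as soon as $V$ is continuous at one point of $(0,1)\times\{0\}$.
\item We treat only straight edges. For a general local realization we do not give a formula for the sign in \eqref{eq.dich}.
\end{enumerate}

\subsection{The anomaly}
We now determine $\cc(E)-\nu(E)$ for several classes of boundary conditions.

\subsubsection{Setting}
Let $\D_{\pm1}$ be the infinite mass realizations, with $\psi_2=\pm\psi_1$ on $\partial\Omega$. Let $\gamma:\R\to\R$ be measurable, of constant sign $\pm$, with $\log|\gamma|$ bounded. Choose a holomorphic function $\mathsf h$ on $\Omega$ such that $\log|\mathsf h|$ is the Poisson extension of $\frac12\log|\gamma|$, and set
\begin{equation}\label{eq.G}
\D_\gamma=G^*\D_{\pm1}G,\qquad G=\operatorname{diag}\big(\mathsf h,1/\overline{\mathsf h}\big).
\end{equation}
The operator $G$ is bounded with bounded inverse, and $G^*DG=D$, as in the Aharonov--Casher argument \cite{AC}. Thus $\D_\gamma$ is a local realization, with boundary condition $\psi_2=\gamma(x_1)\psi_1$.

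For a closed set $\Sigma\subset\partial\Omega$, let $d_\Sigma$ be the closure of $d$ on the functions in $C_0^\infty(\overline\Omega)$ that vanish near $\Sigma$. Then
\[
\D^\Sigma=\begin{pmatrix}0&d_\Sigma\\ d_\Sigma^*&0\end{pmatrix}
\]
is a local realization. It mixes the two zigzag conditions: $\psi_2=0$ on $\Sigma$ and $\psi_1=0$ elsewhere. The pure zigzag operators are $\D_0=\D^{\partial\Omega}$ and $\D_\infty=\D^\emptyset$.

\subsubsection{Main results for the anomaly}
We call a function \emph{positive at the edge} if it is bounded below by a positive constant on some strip $\{0<x_2<\tau\}$. The next theorem does not use \eqref{eq.leb}.

\begin{theorem}\label{thm.sign}
Let $E\notin\spec(\Hb)$ and fix a sign $\pm$. In each of the following cases, $E$ is regular and $\cc(E)=\nu(E)\pm\frac12$ with that sign.
\begin{enumerate}[\rm(i)]
\item $\D=\D_\gamma$ is given by \eqref{eq.G} and $\pm\gamma>0$.
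\item $\D=\D_0$ and $\pm(V_{11}-E)$ is positive at the edge.
\item $\D=\D_\infty$ and $\pm(E-V_{22})$ is positive at the edge.
\item $\D=\D^\Sigma$ and both $\pm(V_{11}-E)$ and $\pm(E-V_{22})$ are positive at the edge.
\end{enumerate}
\end{theorem}

For example, let $F\in C_0^2(\R)$ equal $0$ or $1$ near each point of $\spec(\Hb)$. In case (i), $2\pi\Tr(\chi J_1F'(H))=\Ch(F(\Hb))$. If $\D=\D_0$, if $V_{11}$ tends uniformly to a constant $e$ as $x_2\to0$, and if $F'=0$ near $e$, then
\[
2\pi\Tr\big(\chi J_1F'(H)\big)=\Ch\big(F(\Hb)\big)-F(e).
\]
For $\D_\infty$ the correction is $+F(e)$, where $e$ is now the limit of $V_{22}$. So the zigzag anomaly is located at the boundary value of the potential, and is not tied to the zero Landau level. A related effect of edge potentials in lattice graphene is described in \cite{YYN}.

\begin{theorem}\label{thm.any}
Let $W=0$, $k\in\Z$ and $\eta>0$. There exist a scalar potential $V\in C^\infty(\Omega,\R)$, with $|V|\leq\eta$ and $V=0$ for $x_2\geq\eta$, and a regular energy $E\in(0,\eta)$ of $\D_0+V$, such that $\cc(E)=k$.
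\end{theorem}

Since $\nu(E)=\frac12$ for small $E>0$, assumption \eqref{eq.leb} cannot be dropped from Theorem~\ref{thm.main}.

\medskip
{\it Organization of the article.} In Section~\ref{sec.formula} we express the conductance as an index and deduce Theorem~\ref{thm.main} from two propositions on an auxiliary operator. The first one, proved in Section~\ref{sec.red}, separates the bulk from a small half-disc on the edge. The second one, proved in Section~\ref{sec.aux}, is the central step. It bounds the kernel of the auxiliary operator by means of a Cauchy formula for the current. Section~\ref{sec.proofs} contains the proofs of Theorems~\ref{thm.sign} and~\ref{thm.any}, and the appendix gives a criterion for regularity.

\section{Edge conductance formula}\label{sec.formula}

Given a self-adjoint operator $A$, a \emph{null sequence} is a sequence of unit vectors in $\Dom(A)$ which is bounded in the graph norm and tends weakly to $0$. A bounded perturbation $T$ of $A$ has closed range and finite-dimensional kernel if and only if there is no null sequence with $T\psi_n\to0$. The index is constant along norm-continuous families of such operators.

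The use of an imaginary domain wall to turn a conductance into an index goes back to Callias \cite{Cal} and, in the present context, to Bal \cite{Bal23}. We need a version which assumes no ellipticity.

\begin{proposition}\label{prop.index}
Let $A$ and $\Phi$ be self-adjoint, with $\|\Phi\|\leq1$. Suppose that $\Phi$ preserves $\Dom(A)$ and that $K=i[A,\Phi]$ is bounded. Let $I$ be an open interval such that $Kg(A)$ and $(1-\Phi^2)g(A)$ are trace class for all $g\in C_0^\infty(I)$. Let $[E-\delta,E+\delta]\subset I$, $0<\varepsilon\leq\delta/2$ and $\varepsilon\|K\|\leq\delta^2/4$.

Then $T=A-E+i\varepsilon\Phi$ is Fredholm, and it remains so, with the same index, under perturbations of norm less than $\varepsilon$. Moreover,
\[
\pi\Tr\big(Kg(A)\big)=-\ind(T)\int_\R g\qquad\text{for all }g\in C_0(I).
\]
\end{proposition}

\begin{proof}
We take $E=0$. If $B$ is bounded and self-adjoint and $B\one_{[-\delta,\delta]}(A)$ is compact, then $|\langle\psi_n,B\psi_n\rangle|\leq\delta^{-2}\|B\|\|A\psi_n\|^2+o(1)$ along null sequences. Therefore
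\begin{equation}\label{eq.lower}
\begin{split}
\|T\psi_n\|^2&=\|A\psi_n\|^2+\varepsilon^2-\varepsilon^2\langle\psi_n,(1-\Phi^2)\psi_n\rangle+\varepsilon\langle\psi_n,K\psi_n\rangle\\
&\geq\tfrac12\|A\psi_n\|^2+\varepsilon^2-o(1).
\end{split}
\end{equation}
The same holds for $T^*$. This proves the first assertion. By continuity, the index depends neither on $\varepsilon$ nor on $E\in I$.

Next, let $g\in C_0^\infty(I)$ and let $f$ be a bounded Borel function. We claim that $[\Phi,g(A)]$ is trace class and that
\begin{equation}\label{eq.trc}
\Tr\big([\Phi,g(A)]f(A)\big)=i\Tr\big(K(g'f)(A)\big).
\end{equation}
Write $g(\lambda)=\int\hat g(t)e^{it\lambda}\dd t$, so that
\[
[\Phi,g(A)]=-\int\hat g(t)\int_0^te^{i(t-t')A}Ke^{it'A}\dd t'\dd t .
\]
If $f$ has compact support in $I$, this shows that $[\Phi,g(A)]f(A)$ and $f(A)[\Phi,g(A)]$ are trace class, and it gives \eqref{eq.trc}. The general case follows from $[\Phi,g(A)]=[\Phi,g(A)]g_1(A)+g(A)[\Phi,g_1(A)]$, where $g_1\in C_0^\infty(I)$ equals $1$ near the support of $g$.

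Let $\theta$ be smooth, odd and nondecreasing, with $\theta'(0)>0$ and $\theta=\pi/2$ on $[r,\infty)$ for some $r\leq\delta$. Put $a=\sin\theta$. For real $\beta\in C_0^\infty(I)$ let $Y_\beta=a(A)+i\Phi\beta(A)$. Omitting the argument $A$, we have
\begin{align*}
Y_\beta Y_\beta^*&=a^2+\Phi\beta^2\Phi+i[\Phi,a\beta],\\
Y_\beta^*Y_\beta&=a^2+\beta\Phi^2\beta+i\big(a[\Phi,\beta]+[\Phi,\beta]a-[\Phi,a\beta]\big).
\end{align*}
Both products differ from $a^2+\beta^2$ by trace class operators. Hence $Y_\beta$ is Fredholm whenever $\beta(0)>0$, and by convexity all these operators have the same index.

This index is $\ind T$. Indeed, let $\vartheta\in C_0^\infty(I,[0,1])$ equal $1$ on $[-\delta,\delta]$. Since $\|\varepsilon\Phi(1-\vartheta(A))\psi\|\leq\frac12\|A\psi\|$, inequality \eqref{eq.lower} allows us to deform $T$ linearly into $A+i\varepsilon\Phi\vartheta(A)$. Put $\tilde a(\lambda)=a(\lambda)/\lambda$. Then $\tilde a(A)$ is an isomorphism onto $\Dom(A)$, and $(A+i\varepsilon\Phi\vartheta(A))\tilde a(A)=Y_{\varepsilon\vartheta\tilde a}$.

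Now take $\beta=\cos\theta$. As $\Phi\beta-\beta\Phi$ is trace class, $\Tr[\Phi\beta,\beta\Phi]=0$. With \eqref{eq.trc} we get
\[
\ind T=\Tr(Y_\beta Y_\beta^*-Y_\beta^*Y_\beta)=-2\Tr\big(K(a'\beta)(A)\big).
\]
Since $\int a'\beta=\pi/2$, this is the desired formula for $g=\frac2\pi a'\beta$. The argument applies equally to all small dilates of this function, centred at any point of $I$. The map $g\mapsto\pi\Tr(Kg(A))$ is a measure on $I$, so it equals $-\ind T$ times the Lebesgue measure.
\end{proof}

Let $E$ be regular for $H$. Apply Proposition~\ref{prop.index} to $A=H$ and to the continuous function $\Phi(X_1)$ that equals $-1$ for $x_1\leq0$, equals $1$ for $x_1\geq1$, and is affine in between. Then $K=2\chi\sigma_1$, and we obtain \eqref{eq.cond} with
\begin{equation}\label{eq.cind}
\cc(E)=-\ind\big(H-E+i\varepsilon\Phi(X_1)\big),\qquad\varepsilon>0\text{ small}.
\end{equation}
By convexity, \eqref{eq.cind} holds for every Lipschitz $\Phi:\R\to[-1,1]$ with the same values outside $(0,1)$. If $(1+X_1^2)^{-1}\one_I(H)$ is trace class, any bounded interval may replace $(0,1)$ here.

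We now introduce the auxiliary operator. Fix $s\in(0,1)$. Since $D$ commutes with translations in $x_1$, we may move the origin to $(s,0)$, and we do so from now until the end of Section~\ref{sec.aux}. Let $B=B_\ell=\{x\in\Omega:|x|<\ell\}$ and
\begin{equation}\label{eq.T}
T_\ell=\D+\one_B\,(V-E)+\one_{\Omega\setminus B}\,P_\infty,\qquad P_\infty(x)=\frac{ix_1+x_2\sigma_3}{|x|}.
\end{equation}
For an operator or a potential $M$ we write $M^\flat=-\sigma_3M\sigma_3$. Since $D^\flat=D$, the operator $\D^\flat$ is again a local realization.

\begin{proposition}\label{prop.red}
There is a function $\nu=\nu_W$ with values in $\Z+\frac12$ which satisfies \eqref{eq.chern}, \eqref{eq.landau} and $\nu_{W^\flat}(-E)=-\nu_W(E)$, and for which the following holds. For every local realization, every regular $E$ and all small $\ell$, the operator $T_\ell$ is Fredholm and
\begin{equation}\label{eq.red}
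\cc(E)=\nu(E)+\tfrac12-\ind T_\ell .
\end{equation}
\end{proposition}

\begin{proposition}\label{prop.ker}
If $E$ is regular and \eqref{eq.leb} holds at $s$, then $\dim\ker T_\ell\leq1$ for all small $\ell$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
The two propositions give $\cc(E)\geq\nu(E)-\frac12$. The operator $H^\flat=\D^\flat+V^\flat$ satisfies the same assumptions at the energy $-E$. Since $\sigma_3\sigma_1\sigma_3=-\sigma_1$, its conductance there is $-\cc(E)$. Hence also $-\cc(E)\geq-\nu(E)-\frac12$, which proves \eqref{eq.dich}.

By \eqref{eq.cond}, $\cc$ is constant on every interval of regular energies. So $2\pi\Tr(\chi J_1F'(H))=-\int\cc F'$ is the value of $\cc$ on the upper interval minus its value on the lower one. Now \eqref{eq.island} follows from \eqref{eq.chern} and \eqref{eq.dich}.
\end{proof}

\section{Reduction to a point of the edge}\label{sec.red}

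\subsection{Preliminaries}
Elements of $\Dom(\D)$ belong to $H^1_{\mathrm{loc}}(\Omega)$. Multiplied by a bounded Lipschitz function supported in $\{x_2\geq\tau\}$, $\tau>0$, they belong to the minimal domain of $D$. Near the edge we have no such information, and the following lemma takes its place.

For $\psi,\varphi\in\Dom(\D)$, the product rule gives on $\Omega$
\begin{equation}\label{eq.rho}
\begin{split}
\rho_+&:=\bar\partial(\psi_1\overline{\varphi_2})=\tfrac i2\big((\D\psi)_2\,\overline{\varphi_2}-\psi_1\overline{(\D\varphi)_1}\big),\\
\rho_-&:=\partial(\psi_2\overline{\varphi_1})=\tfrac i2\big((\D\psi)_1\,\overline{\varphi_1}-\psi_2\overline{(\D\varphi)_2}\big).
\end{split}
\end{equation}
Both functions are integrable. Since $V$ is Hermitian,
\begin{equation}\label{eq.sum}
\rho_++\rho_-=\tfrac i2\big(\overline\varphi\cdot(H-E)\psi-\overline{(H-E)\varphi}\cdot\psi\big).
\end{equation}
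Define $w$ on $\C$ by $w(z)=(\psi_1\overline{\varphi_2})(z)$ and $w(\bar z)=(\psi_2\overline{\varphi_1})(z)$ for $z\in\Omega$.

\begin{lemma}\label{lem.cauchy}
For every local realization and almost every $\zeta\in\C$,
\begin{equation}\label{eq.cauchy}
w(\zeta)=\frac1\pi\int_\Omega\Big(\frac{\rho_+(z)}{\zeta-z}+\frac{\rho_-(z)}{\zeta-\bar z}\Big)\dd x .
\end{equation}
\end{lemma}

\begin{proof}
Let $f\in C_0^\infty(\C)$. The identity $\langle\varphi,\D(f\psi)\rangle=\langle\D\varphi,f\psi\rangle$ reads
\[
\int_\Omega\big(f\rho_++\psi_1\overline{\varphi_2}\,\bar\partial f\big)+\int_\Omega\big(f\rho_-+\psi_2\overline{\varphi_1}\,\partial f\big)=0 .
\]
The second integral is zero for test functions vanishing on $\partial\Omega$. Indeed, these can be approximated, with bounded gradients, by functions compactly supported in $\Omega$. So in that integral we may replace $f(z)$ by $f(\bar z)$. The resulting identity says that, as a distribution on $\C$, $\bar\partial w$ is the integrable function equal to $\rho_+(z)$ at $z\in\Omega$ and to $\rho_-(z)$ at $\bar z$. The two sides of \eqref{eq.cauchy} therefore differ by an entire function. Its averages over large discs with any fixed centre tend to $0$, so it vanishes.
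\end{proof}

For large $R\geq2$ we consider the cones $\Gamma_\pm=\{\pm x_2>R(1+|x_1|)\}$. We shall use operators $T=\D+P$ on $X=\Omega$ and $T=D+P$ on $X=\R^2$, where $P$ is a bounded matrix function. If $X=\Omega$, we fix a regular $E$ and $\delta>0$ such that $\chi\one_{[E-\delta,E+\delta]}(H)$ is compact, and we take $\ell<\frac12$ so small that $\chi=1$ on $B_{2\ell}$. If $X=\R^2$, we put $B=\emptyset$ and $\ell=1$.

\begin{lemma}\label{lem.fred}
The operator $T$ is Fredholm under the following conditions.
\begin{enumerate}[\rm(a)]
\item $\Im P=(P-P^*)/2i$ is scalar, $x_1\Im P\geq0$, and $\Im P$ is bounded away from $0$ on $\{x\in X\setminus(B\cup\Gamma_+\cup\Gamma_-):|x_1|\geq\ell/2\}$.
\item On each cone $\Gamma_\pm\subset X$, either $\Re(\sigma_3P)$ is uniformly positive, or $\sup|P-W+E'|<\dist(E',\spec\Hb)$ for some $E'\in\R$.
\item If $X=\Omega$, then $\sup_B|P-V+E|<\delta$.
\end{enumerate}
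\end{lemma}

\begin{proof}
Suppose that $T\psi_n\to0$ along a null sequence. By Rellich's theorem, $\psi_n\to0$ in $L^2_{\mathrm{loc}}(X)$. If $X=\Omega$, Lemma~\ref{lem.cauchy} and Young's inequality show that $\psi_{n,1}\overline{\psi_{n,2}}$ is bounded in $L^{3/2}$ on bounded subsets of $\Omega$. So in both cases this product tends to $0$ in $L^1$ on bounded sets.

Let $f=x_1(1+|x|^2)^{-1/2}$, whose gradient tends to $0$ at infinity. Taking the imaginary part of $\langle f\psi_n,T\psi_n\rangle$, we get
\[
\int f\,\Im P\,|\psi_n|^2\leq\int|\nabla f|\,|\psi_{n,1}\psi_{n,2}|+o(1)\longrightarrow0 .
\]
The part of $X\setminus(B\cup\Gamma_+\cup\Gamma_-)$ where $|x_1|<\ell/2$ is relatively compact in $X$. By (a), it follows that $\psi_n\to0$ in $L^2(X\setminus(B\cup\Gamma_+\cup\Gamma_-))$.

Let $S$ be one of the sets $B$, $\Gamma_\pm$. Let $f_S$ be a Lipschitz cutoff equal to $1$ on $S$ and supported in $B_{2\ell}$, respectively in $\{\pm x_2\geq R(1+|x_1|)-1\}$. Then $u_n=f_S\psi_n$ satisfies $Tu_n\to0$ and $u_n-\one_S\psi_n\to0$. We show that $u_n\to0$ in each case, which is a contradiction.

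If $S=B$, then $\one_{[E-\delta,E+\delta]}(H)u_n\to0$ by compactness. Hence $\delta\|u_n\|\leq\|(H-E)u_n\|+o(1)$, and (c) gives $u_n\to0$. If $S$ is a cone, $u_n$ lies in the minimal domain. We then use either $\Re\langle\sigma_3u_n,Du_n\rangle=0$, or $\|(\Hb-E')u_n\|\geq\dist(E',\spec\Hb)\|u_n\|$, according to the alternative in (b).

The same argument applies to $T^*$.
\end{proof}

The next lemma is a form of the relative index theorem of Gromov and Lawson \cite{GrL}. We write $T[Q]$ for the operator obtained from $T$ by replacing its potential by $Q$ on $\Gamma_+$.

\begin{lemma}\label{lem.exc}
Let $T$ and $T'$ be two operators as above, possibly with different realizations and different sets $X$. Suppose that both potentials equal $P_\infty$ on $\{x_2>1\}\setminus\Gamma_+$. Then
\[
\ind T[Q]-\ind T[Q']=\ind T'[Q]-\ind T'[Q'],
\]
provided the four operators are Fredholm.
\end{lemma}

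\begin{proof}
Let $\theta=\frac\pi2\min\big(1,(x_2-1)_+/(R(1+|x_1|)-1)\big)$. This function vanishes for $x_2\leq1$ and equals $\pi/2$ on $\Gamma_+$, and $\nabla\theta\to0$ at infinity. The unitary map $(\psi,\varphi)\mapsto(\psi\cos\theta-\varphi\sin\theta,\ \psi\sin\theta+\varphi\cos\theta)$ preserves the direct sum of the two domains. It conjugates $T[Q]\oplus T'[Q']$ into $T[Q']\oplus T'[Q]$ plus a multiplication operator bounded pointwise by $C|\nabla\theta|$. The latter is relatively compact.
\end{proof}

\begin{lemma}\label{lem.van}
In each case of Theorem~\ref{thm.sign} with the sign $+$, the energy $E$ is regular and $\ind T_\ell=0$ for small $\ell$.
\end{lemma}

\begin{proof}
We first note that
\begin{equation}\label{eq.pos}
\Re\langle\sigma_3\psi,\D\psi\rangle\geq0\qquad\text{on }\Dom(\D).
\end{equation}
In cases (ii)--(iv), $\sigma_3$ anticommutes with $\D$ and the left side is zero. In case (i), let $u=G\psi$. The left side is $\Re\langle\sigma_3u,\D_1u\rangle$, which equals $\int_{\partial\Omega}|u_1|^2$ by an integration by parts.

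Call both components \emph{confined} in case (i), only $\psi_2$ in case (ii), only $\psi_1$ in case (iii), and neither in case (iv). Integrating by parts after a Fourier transform in $x_1$, we have
\[
\|Du\|^2=\|(-i\nabla-\mathbf A)u\|^2-b\langle u,\sigma_3u\rangle
\]
for $u\in\Dom(\D_1)$. The same identity holds for the Dirichlet component of an element of $\Dom(\D_0)$ or $\Dom(\D_\infty)$. Thus, for a confined component $\psi_j$, the map $\psi\mapsto\one_B\psi_j$ is compact on $\Dom(\D)$. Moreover, by Poincar\'e's inequality, $\|\psi_j\|\leq C\tau(\|\D\psi\|+\|\psi\|)$ if $\psi$ is supported in $\{x_2\leq\tau\}$.

For such $\psi$ and small $\tau$, \eqref{eq.pos} and the sign assumptions give, with some $c>0$,
\begin{align*}
\Re\langle\sigma_3\psi,(H-E)\psi\rangle&\geq\langle\psi_1,(V_{11}-E)\psi_1\rangle+\langle\psi_2,(E-V_{22})\psi_2\rangle\\
&\geq c\|\psi\|^2-C\tau^2\big(\|(H-E)\psi\|^2+\|\psi\|^2\big).
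\end{align*}
Hence $\|\psi\|\leq C\|(H-E)\psi\|$ for small $\tau$, and $E$ is regular by Lemma~\ref{lem.tc}.

By Lemma~\ref{lem.fred}, $T_\ell$ is Fredholm. On $B$, we may change the diagonal entries of its potential $P$ that correspond to confined components, without changing the index. Since $\Re(\sigma_3P_\infty)=x_2/|x|$, we can thus arrange that $\Re(\sigma_3P)=\Re(\sigma_3P^*)$ is positive definite almost everywhere. By \eqref{eq.pos}, the modified operator and its adjoint are injective.
\end{proof}

\subsection{The bulk invariant}
We use one computation from \cite{B24}, namely Proposition 2.1 and Theorem 1.7 there. For $g\in C_0^1(\R\setminus\mathcal L)$, the quantity $2\pi\Tr(\chi\sigma_1g(\D_1))$ is the sum of $\int g(\lambda(\xi))\lambda'(\xi)\dd\xi$ over the dispersion curves $\lambda$ of $\D_1$. As $\xi$ increases through $\R$, these curves run from $\sqrt{2(n-1)b}$ to $+\infty$ and from $-\sqrt{2nb}$ to $-\infty$, for $n\geq1$. Therefore
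\begin{equation}\label{eq.known}
\cc(E)=\sgn(E)\big(\lfloor E^2/2b\rfloor+\tfrac12\big)\pm\tfrac12\qquad\text{for }H=\D_{\pm1},\ E\notin\mathcal L,
\end{equation}
where the case of $\D_{-1}=\D_1^\flat$ follows by symmetry.

\begin{proof}[Proof of Proposition~\ref{prop.red}]
By Lemma~\ref{lem.van}, every $E\notin\spec(\Hb)$ is regular for $\D_1+W$. We define $\nu(E)+\frac12$ to be the conductance of this operator, and we denote by $T^1_\ell$ the corresponding operator \eqref{eq.T}.

\emph{Formula \eqref{eq.red}.} In \eqref{eq.cind}, choose $\Phi$ with the sign of $x_1$. Take $R$ so large that $V=W$ on $\Gamma_+$, and take $\varepsilon$ small. Then Lemma~\ref{lem.fred} applies along the segment from $H-E+i\varepsilon\Phi$ to $T_\ell[W-E]$, so that
\begin{equation}\label{eq.c2}
\cc(E)=-\ind T_\ell[W-E].
\end{equation}
The same lemma applies to $T_\ell=T_\ell[P_\infty]$. Lemmas~\ref{lem.exc} and~\ref{lem.van} now give
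\[
-\cc(E)-\ind T_\ell=\ind T_\ell^1[W-E]-\ind T^1_\ell=-\nu(E)-\tfrac12 .
\]

\emph{Formula \eqref{eq.landau} and the symmetry.} For $\D_{\pm1}$, a bounded change of the potential on a bounded set is relatively compact. If $\|W\|_\infty<\dist(E,\mathcal L)$, then Lemma~\ref{lem.fred}, used with bulk potential $0$, shows that $\ind T^1_\ell[tW-E]$ is constant for $t\in[0,1]$. So \eqref{eq.landau} follows from \eqref{eq.c2} and \eqref{eq.known}.

Similarly, for $\D=\D_{-1}$ the index of $T_\ell$ does not depend on $V$, $E$ or $\ell$. By \eqref{eq.red} and \eqref{eq.known} it equals $1$. Hence $\D_{-1}+W=(\D_1+W^\flat)^\flat$ has conductance $\nu_W(E)-\frac12$ at $E$. That conductance also equals $-\nu_{W^\flat}(-E)-\frac12$, which proves the symmetry.

\emph{Formula \eqref{eq.chern}.} Let $S$ be the operator on $\R^2$ whose potential is $W-E$ on $\Gamma_-$ and $P_\infty$ elsewhere. By \eqref{eq.c2} and Lemma~\ref{lem.exc},
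\[
\nu(E')-\nu(E)=\ind S[W-E]-\ind S[W-E'].
\]
By Lemma~\ref{lem.fred}, $S[W-E]$ can be deformed linearly into $\Hb-E+i\varepsilon x_1/|x|$, which is invertible for small $\varepsilon$. Put $E_0=(E+E')/2$ and $r=(E'-E)/2$. For large $R$, the function $U$ is uniformly close to $\pm i$ on $\Gamma_\pm$. So the same lemma deforms $S[W-E']$ into $S'=\Hb-E_0+irU$.

Let $\Pi=\one_{(E,E')}(\Hb)$. Up to a bounded function with compact support, $U$ is Lipschitz with gradient tending to $0$ at infinity. The resolvent of $\Hb$ is locally compact, so the Riesz formula shows that $[\Pi,U]$ is compact. For the same reason, the choice of origin does not affect $\Ch(\Pi)$. We may thus drop the off-diagonal blocks of $S'$ with respect to $\Pi$.

On $\ker\Pi$ we have $\|(\Hb-E_0)^{-1}\|<1/r$, so this block is invertible. On $\Ran\Pi$ we have $\|\Hb-E_0\|<r$, while $\Pi U\Pi$ is unitary modulo compact operators. Thus $\ind S'=\ind(\Pi U\Pi)=-\Ch(\Pi)$.
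\end{proof}

\section{The auxiliary operators}\label{sec.aux}

In this section we prove Proposition~\ref{prop.ker}. Constants $C$ are independent of $\ell$. Every $\psi\in\ker T_\ell$ satisfies
\[
(H-E)\psi=0\ \text{ on }B,\qquad|\D\psi|\leq C|\psi|\ \text{ on }\Omega .
\]
We set $\NN(\psi)=\int_{\Omega\setminus B}|\psi|^2|x|^{-1}\dd x$.

\subsection{An a priori estimate}
We first show that elements of the kernel cannot concentrate in $B$. A cutoff at scale $\ell$ would cost a factor $1/\ell$, so we use Lemma~\ref{lem.cauchy} instead.

\begin{lemma}\label{lem.apriori}
For small $\ell$ and all $\psi\in\ker T_\ell$, we have $\int_B|\psi|^2\leq C\ell\,\NN(\psi)$.
\end{lemma}

\begin{proof}
Let $J=[E-\delta,E+\delta]$, $u=\one_B\psi$ and $\varphi=(H-E)^{-1}\one_{\R\setminus J}(H)u$. Then $\|\varphi\|+\|\D\varphi\|\leq C\|u\|$. Since $\chi\one_J(H)$ is compact, $\|\one_J(H)\one_B\|\to0$ as $\ell\to0$. For the pair $(\psi,\varphi)$ and small $\ell$, \eqref{eq.sum} therefore gives
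\begin{equation}\label{eq.a1}
\Big|\int_B(\rho_++\rho_-)\Big|=\tfrac12\|\one_{\R\setminus J}(H)u\|^2\geq\tfrac14\|u\|^2 .
\end{equation}

Let $L=M\ell$, where $M\geq2$ will be chosen later; the constants below do not depend on $M$. Denote by $\langle\cdot\rangle$ the average over $\{\zeta\in\C:L<|\zeta|<2L\}$. For such $\zeta$ and $|z|<\ell$ we have $|\zeta/(\zeta-z)-1|\leq2/M$. For all $z$ we have $\langle|\zeta|/|\zeta-z|\rangle\leq CL/(L+|z|)$. So, for any pair in $\Dom(\D)$, Lemma~\ref{lem.cauchy} gives
\begin{equation}\label{eq.a2}
\pi\zeta w(\zeta)=\int_B(\rho_++\rho_-)+r(\zeta),
\end{equation}
with
\[
\langle|r|\rangle\leq\frac CM\int_B\big(|\rho_+|+|\rho_-|\big)+C\int_{\Omega\setminus B}\frac{L}{L+|x|}\big(|\rho_+|+|\rho_-|\big).
\]

Put $\Delta=\|u\|^2/M+L\NN(\psi)$. We apply \eqref{eq.a2} to three pairs, and indicate the pair by a subscript.
\begin{itemize}
\item For $(\psi,\psi)$, the main term vanishes by \eqref{eq.sum}, so $\langle|\zeta w_{\psi\psi}|\rangle\leq C\Delta$.
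\item For $(\varphi,\varphi)$, we get $\langle|\zeta w_{\varphi\varphi}|\rangle\leq C\|u\|^2$.
\item For $(\psi,\varphi)$, we have $|\rho_\pm|\leq C|\psi|(|\varphi|+|\D\varphi|)$. The Cauchy--Schwarz inequality gives $\langle|r_{\psi\varphi}|\rangle\leq C\|u\|\Delta^{1/2}$.
\end{itemize}
Now observe that
\[
|w_{\psi\varphi}(\zeta)|\,|w_{\psi\varphi}(\bar\zeta)|=|w_{\psi\psi}(\zeta)|\,|w_{\varphi\varphi}(\zeta)|,
\]
because for $\zeta\in\Omega$ both sides equal $|\psi_1\psi_2\varphi_1\varphi_2|(\zeta)$. We use \eqref{eq.a1} and \eqref{eq.a2} at whichever of the points $\zeta$, $\bar\zeta$ gives the smaller value of $|w_{\psi\varphi}|$. This yields
\[
\tfrac14\|u\|^2\leq\pi|\zeta w_{\psi\psi}(\zeta)|^{1/2}|\zeta w_{\varphi\varphi}(\zeta)|^{1/2}+|r_{\psi\varphi}(\zeta)|+|r_{\psi\varphi}(\bar\zeta)| .
\]
Averaging, we obtain $\|u\|^2\leq C\|u\|\Delta^{1/2}$, that is, $\|u\|^2\leq C\Delta$. It remains to fix $M\geq2C$.
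\end{proof}

\subsection{A positivity property}
For $\zeta=t+iy\in\Omega$, let
\[
h_\zeta(z)=\frac1{\zeta-z}+\frac1{\bar\zeta-z}.
\]
A direct computation gives
\begin{equation}\label{eq.imh}
\Im h_\zeta(z)=\frac{2x_2\,(|z-t|^2-y^2)}{|z-\zeta|^2\,|z-\bar\zeta|^2}.
\end{equation}
We write $p=V_{11}-E$ and $q=V_{22}-E$.

\begin{lemma}\label{lem.posi}
For $\psi\in\ker T_\ell$ and almost every $\zeta\in B$,
\[
-2\pi\Re(\psi_1\overline{\psi_2})(\zeta)\geq\NN(\psi)+\int_B\Im h_\zeta\,\big(p|\psi_1|^2-q|\psi_2|^2\big)\dd x .
\]
On a finite-dimensional subspace of $\ker T_\ell$, the exceptional set can be chosen independently of $\psi$.
\end{lemma}

\begin{proof}
Write $T_\ell=\D+P$ and take $\varphi=\psi$ in \eqref{eq.rho}. Since $P_{21}=\overline{P_{12}}$, the off-diagonal entries cancel. We find $\rho_-=\overline{\rho_+}$ and $\rho_+=\frac i2(\overline{P_{11}}|\psi_1|^2-P_{22}|\psi_2|^2)$. The real part of \eqref{eq.cauchy} then reads
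\[
-2\pi\Re(\psi_1\overline{\psi_2})(\zeta)=\int_\Omega\Im\Big(h_\zeta\big(\overline{P_{11}}|\psi_1|^2-P_{22}|\psi_2|^2\big)\Big)\dd x .
\]
Outside $B$ we have $\overline{P_{11}}=-P_{22}=-iz/|z|$. There $|\zeta/z|<1$, and so
\[
\Im\Big(-\frac{iz}{|z|}h_\zeta(z)\Big)=\frac1{|z|}\Re\Big(\frac1{1-\zeta/z}+\frac1{1-\bar\zeta/z}\Big)\geq\frac1{|z|}.
\]
The last assertion holds because \eqref{eq.cauchy} is sesquilinear in $(\psi,\varphi)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop.ker}}
Suppose that $\dim\ker T_\ell\geq2$ along a sequence $\ell\to0$. By Lemma~\ref{lem.apriori}, the form $\ell\NN$ is positive definite on the kernel. Choose $\psi^1,\psi^2\in\ker T_\ell$ orthonormal for this form, and put
\[
\Psi^j(z)=\ell\,\psi^j(\ell z),\qquad\mu_{\ell,k}=|\Psi^1_k|^2+|\Psi^2_k|^2\qquad(j,k=1,2).
\]
For almost every $\zeta\in B_1$, some normalized combination of $\psi^1$ and $\psi^2$ has vanishing first component at $\ell\zeta$. We apply Lemma~\ref{lem.posi} to it and rescale. With $p_\ell(z)=p(\ell z)$ and $q_\ell(z)=q(\ell z)$, we get
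\begin{equation}\label{eq.b1}
1\leq\int_{B_1}\Big((-p_\ell\Im h_\zeta)_+\,\mu_{\ell,1}+(q_\ell\Im h_\zeta)_+\,\mu_{\ell,2}\Big)\dd x\qquad\text{for a.e. }\zeta\in B_1 .
\end{equation}

By Lemma~\ref{lem.apriori}, $\int_\Omega|\Psi^j|^2(1+|z|)^{-1}\dd x\leq C$. Also $|\bar\partial\Psi^j_1|+|\partial\Psi^j_2|\leq C\ell(1+\ell|z|)|\Psi^j|$. So, along a subsequence, $\Psi^j$ converges in $L^2_{\mathrm{loc}}(\Omega)$. The first component of the limit is holomorphic and the second is antiholomorphic. Let $\mu_k$ be the limit of $\mu_{\ell,k}$. It is continuous on $\Omega$ and integrable on $B_1$.

For all $j,j'$, Lemma~\ref{lem.cauchy} gives
\[
\int_{B_1}|\Psi^j_1\Psi^{j'}_2|=\int_B|\psi^j_1\psi^{j'}_2|\leq C\int_\Omega\frac{\ell^2}{\ell+|x|}|\psi^j||\psi^{j'}|\leq C\ell .
\]
Hence $\mu_1\mu_2=0$ on $B_1$. By analyticity, one of $\mu_1$, $\mu_2$ vanishes identically.

Next we pass to the limit in \eqref{eq.b1}, after integrating in $\zeta$ over an arbitrary compact set $Z\subset B_1$. By \eqref{eq.imh}, $\int_Z|\Im h_\zeta(z)|\dd\zeta\leq C_Zx_2$ for $z\in B_1$. So the region $\{x_2<\tau\}$ contributes $O(\tau)$, uniformly in $\ell$. On the rest of $B_1$ we have $\mu_{\ell,k}\to\mu_k$ in $L^1$. By \eqref{eq.leb}, the bounded functions $p_\ell$ and $q_\ell$ tend in measure to the constants $v_1-E$ and $v_2-E$. We conclude that there are $a\in\R$ and $\mu\in\{\mu_1,\mu_2\}$ such that
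\begin{equation}\label{eq.b2}
1\leq\int_{B_1}(a\Im h_\zeta)_+\,\mu\dd x\qquad\text{for a.e. }\zeta\in B_1 .
\end{equation}

Suppose first that $a\geq0$. The right side of \eqref{eq.b2} is continuous in $\zeta\in\Omega$. It vanishes at $\zeta=i$, because $\Im h_i\leq0$ on $B_1$ by \eqref{eq.imh}. Letting $\zeta\to i$, we reach a contradiction.

Suppose now that $a<0$. For $\zeta=t+iy$, the function $(a\Im h_\zeta)_+$ is supported in $\{|z-t|\leq y\}$ and bounded by $2|a|/|z-\zeta|$. We average \eqref{eq.b2} over $|t|<\frac12$, $\tau<y<2\tau$. Only pairs with $x_2<2\tau$ and $|z-\zeta|<4\tau$ contribute, so
\[
1\leq16\pi|a|\int_{B_1\cap\{x_2<2\tau\}}\mu\dd x .
\]
The right side tends to $0$ with $\tau$, again a contradiction. \qed

\section{Proofs for the anomaly}\label{sec.proofs}

\subsection{Proof of Theorem~\ref{thm.sign}}
For the sign $+$, combine Lemma~\ref{lem.van} with \eqref{eq.red}. For the sign $-$, apply this to $H^\flat$ at the energy $-E$. We use here that $\D_\gamma^\flat=\D_{-\gamma}$, $(\D^\Sigma)^\flat=\D^\Sigma$, $V^\flat_{jj}=-V_{jj}$ and $\nu_{W^\flat}(-E)=-\nu_W(E)$. \qed

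\subsection{Proof of Theorem~\ref{thm.any}}
We bend the flat band of $\D_0$ so that it crosses a fixed energy infinitely often, alternately upwards and downwards. We then remove the crossings in pairs by backscattering, leaving $|k|$ of them. This pairing is borrowed from the coupled wire construction of quantum Hall states \cite{KML}; here the wires lie in momentum space.

\medskip
\noindent\emph{Step 1: A model operator on $L^2(\R_\xi)$.}
Let $u_0\in C_0^\infty((1,4))$ be real and take the value $1$ exactly at $2$ and $3$, with $u_0'(2)>0>u_0'(3)$. Put $u(\xi)=\sum_{j\geq0}u_0(4^{-j}\xi)$. Let $j_0=\max(k,0)$, and let $\alpha<\alpha+\kappa$ be the two numbers $2$ and $3\cdot4^{-k}$.

For $j\geq j_0$, the points $4^j\alpha$ and $4^j(\alpha+\kappa)$ are simple zeros of $u-1$ with opposite slopes. These pairs exhaust the zeros of $u-1$, except for $|k|$ of them, at which $\sgn u'=\sgn k$.

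Let $I_0$ be a small compact interval centred at $\alpha$, and let $t\in C_0^\infty(I_0)$ be real with $t(\alpha)\neq0$. Set $t_j(\xi)=t(4^{-j}\xi)$, $(S_jf)(\xi)=f(\xi-4^j\kappa)$ and
\[
\hh=u+\sum_{j\geq j_0}\big(S_jt_j+t_jS_j^*\big).
\]
The intervals $4^jI_0$ and $4^j(I_0+\kappa)$, $j\geq j_0$, are pairwise disjoint, and each contains exactly one zero of $u-1$. Outside them, $\hh$ is multiplication by $u$. On the $j$-th pair, $\hh-1$ acts as the matrix
\[
\begin{pmatrix}u(4^j\xi)-1&t(\xi)\\ t(\xi)&u(4^j(\xi+\kappa))-1\end{pmatrix},\qquad\xi\in I_0 .
\]
This matrix does not depend on $j$, and its determinant is negative on $I_0$. Consequently, for some $\delta\in(0,\frac18)$, the spectral subspace of $\hh$ for $[1-4\delta,1+4\delta]$ is $L^2(Z)$. Here $Z$ is a union of $|k|$ compact intervals around the unpaired zeros, and $u$ maps each of them diffeomorphically onto $[1-4\delta,1+4\delta]$.

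\medskip
\noindent\emph{Step 2: Realization by a potential.}
Let $\phi_\xi(y)$ be the positive multiple of $e^{-\xi y-by^2/2}$ that is normalized in $L^2(\R_+)$. Let $\phi^0_\xi(y)=\sqrt{2\xi}\,e^{-\xi y}$ for $\xi>0$, and $\phi_\xi^0=0$ otherwise. Define
\[
(\U f)(x)=\frac1{\sqrt{2\pi}}\int_\R f(\xi)e^{i\xi x_1}\phi_\xi(x_2)\dd\xi\ \begin{pmatrix}1\\0\end{pmatrix},
\]
and define $\U_0$ in the same way with $\phi^0_\xi$. Then $\U$ is an isometry onto $\ker\D_0$, and $|\D_0|\geq\sqrt{2b}$ on the orthogonal complement; see \cite[Proposition 1.5 and Remark 1.6]{B24}. We put $\Pi=\U\U^*$.

Let $M\in C_0^\infty(\R_+)$ be real and $\kappa'\geq0$. The operator $\U_0^*e^{i\kappa'x_1}M(x_2)\U_0$ is multiplication by
\[
w_{M,\kappa'}(\xi)=\one_{\xi>0}\;2\sqrt{\xi(\xi+\kappa')}\int_0^\infty M(y)e^{-(2\xi+\kappa')y}\dd y,
\]
followed by translation by $\kappa'$. As $M$ varies, the functions $(1+\xi)^2\int M(y)e^{-(2\xi+\kappa')y}\dd y$ are dense among the real continuous functions on $[0,\infty)$ that tend to $0$ at infinity. Indeed, if a finite measure annihilates them, its product with $(1+\xi)^2$ has zero Laplace transform. So, given $\eta'>0$, there are $M_0$ and $M_1$ such that
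\[
|w_{M_0,0}-u_0|+|w_{M_1,\kappa}-t|\leq\eta'\sqrt\xi\,(1+\xi)^{-3/2}\qquad(\xi\geq0).
\]
Let
\[
m(x)=\sum_{j\geq0}M_0(4^jx_2)+\sum_{j\geq j_0}2\cos(4^j\kappa x_1)M_1(4^jx_2).
\]
Only a bounded number of terms are nonzero at each point. Thus $m$ is bounded, smooth on $\Omega$, and zero for large $x_2$.

With $e=w_{M_1,\kappa}-t$, the Schur test gives
\[
\Big\|\sum_jS_j\,e(4^{-j}\cdot)\Big\|^2\leq\sup_\xi\sum_j|e(4^{-j}\xi)|\cdot\sup_\xi\sum_j|e(4^{-j}\xi-\kappa)|\leq C_\kappa\eta'^2 .
\]
The diagonal terms are estimated in the same way. We fix $\eta'$ so small that $\|\U_0^*m\U_0-\hh\|\leq\delta/8$.

This bound is unchanged if we replace $m$ by $m(\Lambda\,\cdot)$ and dilate $\hh$ and $Z$ accordingly. Moreover,
\[
\sup_{\xi\in\R}\|\phi_\xi-\phi^0_\xi\|_{L^2(0,\tau)}\to0\qquad(\tau\to0),
\]
because both functions are uniformly bounded when $\xi$ is bounded above, and $\|\phi_\xi-\phi_\xi^0\|\to0$ as $\xi\to+\infty$. We take $\Lambda$ large and keep the same notation. Then $m=0$ for $x_2\geq\eta$, and
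\begin{equation}\label{eq.approx}
\|\U^*m\U-\hh\|\leq\delta/4 .
\end{equation}
We now set $V=\varepsilon m$, $H=\D_0+V$ and $E=\varepsilon$, with $\varepsilon>0$ small.

\medskip
\noindent\emph{Step 3: Regularity.}
Let $|\lambda-1|\leq2\delta$. Let $\psi\in\Dom(\D_0)$ be supported in $\{x_2\leq\tau\}$, and put $f=\U^*\psi$. Then $\|\one_Zf\|\leq C\sqrt\tau\|\psi\|$ and
\[
\sqrt{2b}\,\|(1-\Pi)\psi\|\leq\|(H-\varepsilon\lambda)\psi\|+C\varepsilon\|\psi\| .
\]
Computing $\U^*(H-\varepsilon\lambda)\psi$ and using \eqref{eq.approx}, we also get
\[
2\delta\|\one_{\R\setminus Z}f\|\leq\|(\hh-\lambda)f\|\leq\varepsilon^{-1}\|(H-\varepsilon\lambda)\psi\|+\tfrac\delta4\|\psi\|+C\|(1-\Pi)\psi\| .
\]
For small $\varepsilon$ and $\tau$, these three bounds give $\|\psi\|\leq C_\varepsilon\|(H-\varepsilon\lambda)\psi\|$. By Lemma~\ref{lem.tc} and compactness, $(1+X_1^2)^{-1}\one_I(H)$ is trace class for an open interval $I\supset[\varepsilon(1-2\delta),\varepsilon(1+2\delta)]$.

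\medskip
\noindent\emph{Step 4: The index.}
Let $\Phi$ be smooth and nondecreasing, equal to $\pm1$ for $\pm x_1\geq1$, and put $\Phi_L=\Phi(\cdot/L)$. For $L$ large, depending on $\varepsilon$, Proposition~\ref{prop.index} and \eqref{eq.cind} give
\[
\cc(\varepsilon)=-\ind(\D_0+\varepsilon Q),\qquad Q=m-1+i\delta\Phi_L(X_1).
\]
The block of this operator on $\ker\Pi$ has an inverse that is bounded uniformly in $L$ and in small $\varepsilon$. Taking the Schur complement, we get
\begin{equation}\label{eq.schur}
\cc(\varepsilon)=-\ind\big(\U^*Q\U+O(\varepsilon)\big).
\end{equation}

Let $X=i\partial_\xi$. The operator $[\hh,X]$ is bounded. So is $X_1\U-\U X$, because $\|\partial_\xi\phi_\xi\|^2$ is the variance of the density $\phi_\xi^2$ and is therefore bounded. Writing $\Phi_L$ as a Fourier integral, we see that $K=i[\hh,\Phi_L(X)]$ and $\U^*\Phi_L(X_1)\U-\Phi_L(X)$ both have norm $O(1/L)$.

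For $g\in C_0^\infty((1-4\delta,1+4\delta))$, the operators $g(\hh)$ and $\hh g(\hh)$ are multiplications by smooth functions supported in $Z$. Their commutators with $\Phi_L(X)$ have Schwartz kernels, and so does $(1-\Phi_L(X)^2)g(\hh)$. In particular,
\[
Kg(\hh)=i[\hh g(\hh),\Phi_L(X)]-i\hh[g(\hh),\Phi_L(X)]
\]
is trace class. To compute its trace we may compress it to $L^2(Z)$, where $\hh=u$. The kernel of $i[u,\Phi_L(X)]$ equals $u'(\xi)/\pi$ on the diagonal. Hence
\[
\pi\Tr\big(Kg(\hh)\big)=\int_Zu'\,g(u)\dd\xi=k\int_\R g .
\]
By Proposition~\ref{prop.index}, for large $L$ the operator $\hh-1+i\delta\Phi_L(X)$ has index $-k$, and this index is stable under perturbations of norm less than $\delta$. By \eqref{eq.approx}, the operator in \eqref{eq.schur} differs from it by at most $\delta/4+O(\varepsilon)+O(1/L)$. Choosing first $\varepsilon$ small and then $L$ large, we obtain $\cc(\varepsilon)=k$, with $\varepsilon<\eta$ and $|V|\leq\eta$. \qed

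\appendix
\section{A trace class criterion}

\begin{lemma}\label{lem.tc}
Let $\D$ be a local realization and let $E\notin\spec(\Hb)$. Suppose that, for some $\tau,C>0$, we have $\|\psi\|\leq C\|(H-E)\psi\|$ for all $\psi\in\Dom(\D)$ supported in $\{x_2\leq\tau\}$. Then $(1+X_1^2)^{-1}\one_I(H)$ is trace class for some open interval $I\ni E$. In particular, $E$ is regular.
\end{lemma}

\begin{proof}
We use the following elementary fact. If $\|Yv\|\leq C(\|Y_1v\|+\|Y_2v\|)$ for all $v$, then $Y=B_1Y_1+B_2Y_2$ with $\|B_j\|\leq2C$.

Take a partition of unity in $x_2$. Use the assumption near the edge, and the gap of $\Hb$ far from it. This gives a strip $S=\{\tau_1<x_2<\tau_2\}$, with $0<\tau_1<\tau_2<\infty$, such that
\[
\|\psi\|\leq C\big(\|(H-E)\psi\|+\|\one_S\psi\|\big)\qquad\text{on }\Dom(\D).
\]
Let $\omega=(1+x_1^2/L^2)^{-1}$, so that $|\nabla\omega|\leq\omega/L$. We apply the inequality to $\omega\psi$ with $L=2C$, and get
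\[
\|\omega\psi\|\leq2C\big(\|\omega(H-E)\psi\|+\|\one_S\omega\psi\|\big).
\]
Let $I=(E-\delta,E+\delta)$ with $\delta<1/(4C)$, and put $\Pi=\one_I(H)$. Then
\[
\omega\Pi=B_1\,\omega\Pi\,(H-E)\Pi+B_2\one_S\omega\Pi,\qquad\|B_j\|\leq4C .
\]
Iterating, we obtain $\omega\Pi=\sum_{n\geq0}B_1^nB_2\,\one_S\omega\Pi\,(H-E)^n\Pi$. This series converges in trace norm if $\one_S\omega\Pi$ is trace class.

To prove the latter, let $f,\tilde f\in C_0^\infty(\Omega)$ with $\tilde f=1$ on the support of $f$. Interior ellipticity gives
\[
\|f\Pi v\|_{H^1}\leq C\big(\|\tilde f\Pi v\|+\|\tilde f\Pi H\Pi v\|\big).
\]
The embedding of $H^1_0$ of a rectangle into $L^2$ belongs to the Schatten class $\mathfrak S_3$. By the fact above, $f\Pi$ is therefore a sum of two terms, each a product of an element of $\mathfrak S_3$, of $\tilde f\Pi$ and of a bounded operator. Three such steps show that $f\Pi$ is trace class. The bound on its trace norm is uniform under translations of $f$ in $x_1$. Covering $S$ by such translates and using $\sum_{n\in\Z}\omega(n)<\infty$, we conclude that $\one_S\omega\Pi$ is trace class.
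\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} Y. Aharonov and A. Casher, Ground state of a spin-$1/2$ charged particle in a two-dimensional magnetic field, \emph{Phys. Rev. A} 19 (1979), 2461--2462.

\bibitem{ASS} J. E. Avron, R. Seiler and B. Simon, Charge deficiency, charge transport and comparison of dimensions, \emph{Comm. Math. Phys.} 159 (1994), 399--422.

\bibitem{Bal23} G. Bal, Topological charge conservation for continuous insulators, \emph{J. Math. Phys.} 64 (2023), 031508.

\bibitem{Bal26} G. Bal, A bulk--edge correspondence for two-dimensional self-adjoint boundary and interface problems, arXiv:2610.05616.

\bibitem{B24} J.-M. Barbaroux, H. D. Cornean, L. Le Treust, N. Raymond and E. Stockmeyer, Magnetic Dirac systems: Violation of bulk-edge correspondence in the zigzag limit, \emph{Lett. Math. Phys.} 114 (2024), 93. Statement numbers refer to the January 2024 version of arXiv:2401.12569.

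\bibitem{B25} J.-M. Barbaroux, H. D. Cornean, L. Le Treust, N. Raymond and E. Stockmeyer, Green's functions for magnetic Dirac operators and bulk-edge correspondence, arXiv:2509.17151.

\bibitem{BES} J. Bellissard, A. van Elst and H. Schulz-Baldes, The noncommutative geometry of the quantum Hall effect, \emph{J. Math. Phys.} 35 (1994), 5373--5451.

\bibitem{Cal} C. Callias, Axial anomalies and index theorems on open spaces, \emph{Comm. Math. Phys.} 62 (1978), 213--234.

\bibitem{CMS} H. D. Cornean, M. Moscolari and K. S. S{\o}rensen, Bulk-edge correspondence for unbounded Dirac--Landau operators, \emph{J. Math. Phys.} 64 (2023), 021902.

\bibitem{GrL} M. Gromov and H. B. Lawson, Positive scalar curvature and the Dirac operator on complete Riemannian manifolds, \emph{Publ. Math. IH\'ES} 58 (1983), 83--196.

\bibitem{GL} M. J. Gruber and M. Leitner, Spontaneous edge currents for the Dirac equation in two space dimensions, \emph{Lett. Math. Phys.} 75 (2006), 25--37.

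\bibitem{KML} C. L. Kane, R. Mukhopadhyay and T. C. Lubensky, Fractional quantum Hall effect in an array of quantum wires, \emph{Phys. Rev. Lett.} 88 (2002), 036401.

\bibitem{KSB} J. Kellendonk and H. Schulz-Baldes, Quantization of edge currents for continuous magnetic operators, \emph{J. Funct. Anal.} 209 (2004), 388--413.

\bibitem{KS} J. Kellendonk and T. Stoiber, The role of self-adjoint extensions in the bulk-edge correspondence, arXiv:2510.01368.

\bibitem{YYN} W. Yao, S. A. Yang and Q. Niu, Edge states in graphene: from gapped flat band to gapless chiral modes, \emph{Phys. Rev. Lett.} 102 (2009), 096801.

\end{thebibliography}

\end{document}
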